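# Fourth-order transition and exact order parameter of the shock in a gas of dark solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gas of dark solitons released by a strong dark input in the defocusing nonlinear Schrödinger equation, allowing a general distribution of eigenvalues. We prove that its Gibbs free energy has a transition when the central vacuum collapses, at a distance fixed by the sparsest part of the spectrum. For a class of spectra that includes the tanh input, we find the free energy at the centre in closed form at all distances. We also prove that the field there converges to a black soliton whose amplitude is the order parameter. For the tanh input the shock is a fourth-order transition. Other spectra give every order from two upward, and none gives first order. The multifractal transition previously associated with this shock can be moved or removed without affecting it.

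---

Solitons keep their spectral parameters through collisions, so a gas of them would seem too simple to undergo a phase transition. Fratalocchi, Conti, Ruocco and Trillo argued otherwise [1]. From the eigenvalue histogram of the dark input $-\rho\tanh x$ they built a multifractal (escort) free energy [2], $\mathcal X(\beta)=\min[\beta-1,\beta/2]$. They linked its kink at $\beta=2$ to the dispersive shock that appears at large $\rho$. However, $\mathcal X$ does not depend on the propagation distance, so it cannot say where the shock forms or how strong it becomes.

The shock was later observed in optics [3]. Moro and Trillo solved the dispersionless equations for this intensity profile and found the breaking time $\pi/4$, where their solution ends [4]. Past breaking, weak limits of conserved densities are characterized by the variational principle of Lax and Levermore [5], which Jin, Levermore and McLaughlin extended to dark solitons [6]. Recent work on dark soliton gases treats their kinetic theory [7] and their long-time behavior for prescribed spectral bands [8]. Loutsenko and Spiridonov showed that soliton tau functions are Ising partition functions, and found a second-order transition for certain self-similar spectra [9].

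In this Letter we start from the tools of Refs. [5,6,9] and obtain four results which, to our knowledge, are new. (i) We give the critical distance for a general symmetric spectrum. (ii) We solve the phase beyond the shock at the centre of the beam and determine the order of the transition. (iii) We prove that the wave function itself, and not only its averages, converges there to an explicit black soliton. (iv) We show that the kink of $\mathcal X$ does not cause the shock.

Our model is that of Ref. [1],
$$i\psi_z-\psi_{xx}+2(|\psi|^2-\rho^2)\psi=0. \tag{1}$$
We use the slow variables $x$ and $t=2\rho z$, and the fast variables $X=\rho x$ and $T=\rho t$. Then $u=\psi/\rho$ obeys
$$iu_T-\tfrac12u_{XX}+(|u|^2-1)u=0. \tag{2}$$
The thermodynamic limit is $\rho\to\infty$ at fixed $x$ and $t$.

***Spectral data. —*** Equation (2) is the compatibility condition of
$$\phi_X=(Q-i\lambda\sigma_3)\phi,\qquad \phi_T=-\lambda\phi_X-\tfrac i2\sigma_3(Q_X-Q^2+1)\phi, \tag{3}$$
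where $Q=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}$ and the $\sigma_k$ are the Pauli matrices. We write $\lambda=\cos\theta$ and $\nu=\sin\theta$, with $0<\theta<\pi$.

A gas is specified by a density $D\ge0$ in $L^r(-1,1)$, for some $r>1$. Its $N=O(\rho)$ eigenvalues $\lambda_j\in(-1,1)$ are defined by $\rho\int_0^{\lambda_j}D=j$, with $j$ an integer. For even $D$ we take $\lambda_{-j}=-\lambda_j$, so that $N$ is odd. Hölder's inequality gives
$$|\lambda_i-\lambda_j|\ge c\,(|i-j|/\rho)^{r/(r-1)}. \tag{4}$$
For integer $\rho$, the input $-\rho\tanh x$ is reflectionless with $\nu_j=1-|j|/\rho$ and $|j|<\rho$ [1]. It therefore corresponds exactly to $D=|\lambda|/\sqrt{1-\lambda^2}$.

***Exact solution as a spin system. —*** We quote the reflectionless solutions of Eq. (2) that tend to 1 as $X\to-\infty$ [10]. Let $\xi_j=\nu_j(X-\lambda_jT)$ and $e_j=c_je^{\xi_j}v_j$, with $c_j>0$. Here $v_j\propto(1,\nu_j+i\lambda_j)$ are unit vectors with $v_i^\dagger v_j=\cos\frac{\theta_i-\theta_j}2$. Then
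$$M_{ij}=\int_{-\infty}^Xe_i^\dagger e_j\,dX'=\frac{c_ic_je^{\xi_i+\xi_j}}{2\sin\frac{\theta_i+\theta_j}{2}},\qquad u=\frac{\det(I+BM)}{\det(I+M)}, \tag{5}$$
with $B=\mathrm{diag}(e^{2i\theta_j})$. Moreover $|u|^2=1-\partial_X^2\ln\det(I+M)$. The normalized eigenfunctions are $\phi_j=\sum_ie_i(I+M)^{-1}_{ij}$, and they solve both equations (3).

The principal minors of $M$ are Cauchy determinants. They involve the values $G_{ij}=G(\lambda_i,\lambda_j)$ of the positive definite kernel
$$G(\lambda,\lambda')=\ln\left|\frac{\sin\frac{\theta+\theta'}2}{\sin\frac{\theta-\theta'}2}\right|=2\sum_{n\ge1}\frac{\sin n\theta\,\sin n\theta'}{n}, \tag{6}$$
which satisfies $0\le G\le\ln(2/|\lambda-\lambda'|)$. Set $s_j=1$ if a minor contains the index $j$, and $s_j=-1$ otherwise. Write $c_j^2=2\nu_j\exp(2\eta_j+\sum_{i\ne j}G_{ij})$. Up to the exponential of an affine function of $X$ and $T$, the determinant $\det(I+M)$ then equals
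$$Z=\sum_{s\in\{\pm1\}^N}\exp\Big[\sum_js_j(\xi_j+\eta_j)-\frac12\sum_{i<j}G_{ij}s_is_j\Big]. \tag{7}$$
This is an Ising antiferromagnet in which the propagation distance acts as a magnetic field. Denoting its averages by brackets, we have
$$u=e^{i\sum\theta_j}\big\langle e^{i\sum s_j\theta_j}\big\rangle,\qquad \int_{-\infty}^X|\phi_j|^2dX'=\mathrm{Prob}(s_j=1). \tag{8}$$
The second identity holds because $|\phi_j|^2=-\partial_X(I+M)^{-1}_{jj}$ and, by Cramer's rule, $(I+M)^{-1}_{jj}=\mathrm{Prob}(s_j=-1)$.

From now on $\eta_j=0$, so that all solitons are centered at the origin at $z=0$. The tanh input has this property. Indeed, for real odd $u$ the map $\phi(X)\mapsto\sigma_1\phi(-X)$ preserves each simple eigenvalue. Hence $|\phi_j|^2$ is even, and $\langle s_j\rangle=0$ at $X=T=0$. There $\ln Z$ is even and strictly convex in $\eta$, so its gradient vanishes only at $\eta=0$.

For even $D$, the substitution $s_j\to-s_{-j}$ preserves the weights at $X=0$. It changes $\sum s_j\theta_j$ by $-\pi\sum s_j$, an odd multiple of $\pi$. By Eq. (8), the field therefore keeps a node, $u(0,T)=0$.

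***Soliton-gas free energy. —*** We define
$$\Phi_\rho(x,t)=\frac{x^2}2+\frac{t^2}4-\frac{\ln Z}{\rho^2},$$
so that $\partial_x^2\Phi_\rho=|u|^2$. Conservation of mass and momentum gives $(|u|^2)_{TT}=\Pi_{XX}$, where $\Pi=|u_X|^2+\frac12|u|^4-\frac14(|u|^2)_{XX}$. Integrating twice from $X=-\infty$ yields $\partial_T^2\ln Z=\frac12-\Pi$, that is, $\partial_t^2\Phi_\rho=\Pi$. At a node this becomes
$$\partial_t^2\Phi_\rho(0,t)=\tfrac12|q|^2,\qquad q=u_X(0,T)=\psi_x(0,z)/\rho^2. \tag{9}$$
Thus the free energy measures the steepness of the front. Since $\ln Z$ is convex, $|q|\le1$.

We take the limit as in Refs. [5,6]. The weak limit points of $\mu_s=\rho^{-1}\sum s_j\delta_{\lambda_j}$ are exactly the densities $m$ with $|m|\le D$. Any such $m$ is reached by prescribing the fraction of up spins in short intervals.

The kernel $G$ is continuous off the diagonal. By Eq. (4), the terms of $\rho^{-1}\sum_{i\ne j}G_{ij}$ with $|\lambda_i-\lambda_j|<\delta$ have a sum that vanishes with $\delta$, uniformly in $j$ and $\rho$. Consequently, if $\mu_s\to m$, the exponent in Eq. (7) divided by $\rho^2$ tends to
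$$H[m]=\int\nu(x-\lambda t)\,m\,d\lambda-\tfrac14\|m\|^2,\qquad\|m\|^2=\int m\,Gm\,d\lambda.$$
There are only $2^N=e^{O(\rho)}$ configurations, so $\rho^{-2}\ln Z\to\max H$.

Equation (6) gives $G1=\pi\nu$ and $G\lambda=\frac\pi2\lambda\nu$. The function $\ell(\lambda)=\frac2\pi(x-2\lambda t)$ therefore satisfies $\frac12G\ell=\nu(x-\lambda t)$ and $\frac14\|\ell\|^2=\frac{x^2}2+\frac{t^2}4$. Completing the square, we obtain
$$\Phi(x,t)=\lim_{\rho\to\infty}\Phi_\rho=\frac14\min_{|m|\le D}\|\ell-m\|^2. \tag{10}$$
The minimizer is unique. An admissible $m$ is the minimizer if its effective field $h=\frac12G(\ell-m)$ satisfies
$$m=D\,\mathrm{sgn}\,h\quad\text{wherever }h\ne0, \tag{11}$$
because $H[m']-H[m]=\int h(m'-m)\,d\lambda-\frac14\|m'-m\|^2$.

Both $\Phi$ and $x^2/2+t^2/4-\Phi$ are convex. The gradient of $\Phi$ is thus Lipschitz, and no gas has a first-order transition in $x$ or $t$. Convexity of $\ln Z$ also gives $\nabla\Phi_\rho\to\nabla\Phi$.

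We shall need the probability of a single spin. Given the other spins, $s_j=1$ with probability $(1+e^{-2h_j})^{-1}$, where $h_j=\xi_j-\frac12\sum_{i\neq j}G_{ij}s_i$. Let $\lambda_j\to\lambda$. Along any sequence of asymptotically maximizing configurations, $\mu_s$ tends to the minimizer, and the bound above gives $h_j/\rho\to h(\lambda)$. A fixed deviation from this value therefore has probability at most $e^{-c\rho^2}$. It follows that
$$\rho^{-1}\ln\mathrm{Prob}(s_j=1)\to2h(\lambda)\qquad\text{if }h(\lambda)<0. \tag{12}$$

***Thermodynamics of the vacuum phase. —*** The distance in Eq. (10) vanishes precisely when $\ell$ is admissible. Hence $\Phi=0$ exactly on the convex set
$$|x-2\lambda t|\le\tfrac\pi2D(\lambda)\quad\text{for almost every }\lambda.$$
In the interior of this set the limiting intensity $\Phi_{xx}$ is zero. On the axis $x=0$ the set ends at
$$t_c=\frac\pi4\,\operatorname*{ess\,inf}_{\lambda}\frac{D(\lambda)}{|\lambda|},\qquad z_c=\frac{t_c}{2\rho}. \tag{13}$$
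For even $D$, Eq. (9) gives $\int_0^t|q|^2dt'\to2\Phi_t(0,t)$. This limit is zero for $0\le t\le t_c$ and, by convexity, positive for every $t>t_c$.

In summary, the mean-square slope at the node is $o(\rho^4)$ up to $z_c$, and of order $\rho^4$ on every interval $(t_c,t_c+\delta)$. The function $D/2|\lambda|$ is the density of the squared eigenvalues. The transition therefore starts where these are sparsest, because there the spins saturate first. Saturation of a discrete gas is also the mechanism of the Douglas–Kazakov transition [11].

For the tanh input, Eq. (13) gives $t_c=\pi/4$. This is the breaking time of Ref. [4], obtained here from the full dispersive equation. At $\rho=30$ it corresponds to $z_c=\pi/240\approx0.0131$, matching the value $0.013$ reported in Ref. [1].

***Thermodynamics beyond the shock. —*** Let $D$ be even. Suppose that there is a nondecreasing, left-continuous function $a(t)\in[0,1]$, vanishing on an initial interval, such that
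$$\int_0^\lambda D=\frac{2\lambda}\pi\int_0^\infty\sqrt{[\lambda^2-a(t)^2]_+}\;dt,\qquad0<\lambda<1, \tag{14}$$
where $[y]_+=\max(y,0)$.

Such a function exists whenever $D(\lambda)/\lambda$ is nondecreasing on $(0,1)$ and has a positive limit at $0$. It is the generalized inverse of the nondecreasing function
$$\Theta(a)=\int_0^{\pi/2}\frac{D(a\sin\vartheta)}{a\sin\vartheta}\sin^2\vartheta\,d\vartheta, \tag{15}$$
with $a=0$ for $t\le\Theta(0^+)=t_c$ and $a=1$ for $t>\Theta(1^-)$. Indeed, the right side of Eq. (14) is then $\frac{2\lambda}\pi\int_0^\lambda\Theta(a)\,a\,(\lambda^2-a^2)^{-1/2}da$. This reduces to $\int_0^\lambda D$ by Fubini's theorem and the identity
$$\int_y^\lambda\frac{da}{a\sqrt{(\lambda^2-a^2)(a^2-y^2)}}=\frac\pi{2\lambda y}.$$

We construct the minimizer at $x=0$ by superposing elementary measures, a standard device in potential theory [12]. Let
$$k_a(\lambda)=\frac4\pi\,\frac{\lambda^2-a^2/2}{\sqrt{\lambda^2-a^2}}\quad\text{for }|\lambda|>a,$$
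and $k_a=0$ otherwise. Differentiating Eq. (14) gives $D=\int_0^\infty k_{a(t)}\,dt$. Therefore
$$m(\lambda)=-\mathrm{sgn}\,\lambda\int_0^tk_{a(t')}(\lambda)\,dt'$$
is admissible, and it equals $-D\,\mathrm{sgn}\,\lambda$ for $|\lambda|<a(t)$.

To find its field, consider $w(\omega)=\omega(\sqrt{\omega^2-a^2}-\sqrt{\omega^2-1})$. This function is bounded and analytic off $[-1,1]$, and real on the rest of the real axis. On the upper side of the cut, $w=\sum_{n\ge0}w_ne^{-in\theta}$ with real $w_n$. Equation (6) then gives $G(\partial_\lambda\mathrm{Re}\,w)=-\pi\,\mathrm{Im}\,w$, which reads
$$\tfrac12G(k_a\,\mathrm{sgn}\,\lambda)=\lambda\nu-\lambda\sqrt{[a^2-\lambda^2]_+}.$$
Integrating over $t'$, we find
$$h(\lambda,t)=-\lambda\int_0^t\sqrt{[a(t')^2-\lambda^2]_+}\;dt'. \tag{16}$$
This field vanishes for $|\lambda|\ge a(t)$, and elsewhere its sign is opposite to that of $\lambda$. Condition (11) holds, so $m$ is the minimizer.

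From Eq. (10), $\Phi_t=\int\ell_t\,h\,d\lambda=-\frac4\pi\int\lambda h\,d\lambda$. Using $\int_{-a}^a\lambda^2\sqrt{a^2-\lambda^2}\,d\lambda=\pi a^4/8$, we arrive at
$$\Phi(0,t)=\frac12\int_0^t(t-t')\,a(t')^4\,dt'. \tag{17}$$

For the tanh input, Eq. (15) yields the equation of state
$$t=\frac{K(a)-E(a)}{a^2},\qquad t>\frac\pi4, \tag{18}$$
where $K$ and $E$ are the complete elliptic integrals of modulus $a$. The right side equals $\frac\pi4+\frac{3\pi}{32}a^2+O(a^4)$. Just beyond the shock, therefore,
$$a^2\simeq\frac{32}{3\pi}\Big(t-\frac\pi4\Big),\qquad\Phi(0,t)\simeq\frac{128}{27\pi^2}\Big(t-\frac\pi4\Big)^4. \tag{19}$$
The transition is of fourth order, and its order parameter $a$ has the exponent $1/2$. By Eq. (15), the same holds for every smooth density in this class with $D=d_1\lambda+d_3\lambda^3+\cdots$ at $0^+$ and $d_1,d_3>0$.

Equation (14) can also be read backwards. Take any nondecreasing $a(t)$ that vanishes initially and reaches 1 in finite time. It defines a density $D$, which lies in $L^r$ for $r<2$ because $k_a\le\frac4\pi(|\lambda|-a)^{-1/2}$. The choice $a^2=\min[1,(t-t_c)^\alpha]$ for $t>t_c$ gives $\Phi\propto(t-t_c)^{2+2\alpha}$ near $t_c$, for any $\alpha\ge0$. In summary, every order from two upward occurs.

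***Wave function beyond the shock. —*** So far we know only that $|q|^2\to a^4$ on average, which would allow fast oscillations. We now exclude them under hypothesis (14). The idea is that an eigenfunction at the node decays at a rate that forces $|q|\ge a^2$ on average. This leaves no room for fluctuations.

At $X=0$ we have $Q=0$, and the time equation in (3) is a Dirac system with potential $q$ (compare Ref. [13]). The two components of $\phi_j$ have equal moduli, since $\phi_j^\dagger\sigma_3\phi_j$ is independent of $X$ and decays. The product $\zeta=\phi_{j,1}\bar\phi_{j,2}$ at $X=0$ therefore never vanishes, and it obeys
$$\partial_T\ln\zeta=i(2\lambda_j^2-1)-g,\qquad g=iq\,|\zeta|/\zeta. \tag{20}$$
In particular $|g|=|q|$, and $|\partial_T\ln|\zeta||\le1$. Equations (3) also imply
$$\partial_T|\phi_j|^2=-\partial_X\big(2\lambda_j|\phi_j|^2+i\phi_j^\dagger\sigma_3Q\phi_j\big).$$
By Eq. (8), the probability $P(T)=\mathrm{Prob}(s_j=1)$ at $X=0$ thus satisfies $P'=-4\lambda_j|\zeta|$.

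Fix an interval $[t_1,t_2]$, and write $a_k=a(t_k)$. Suppose first that $a_1>0$, and choose $\lambda_j\to\lambda=a_1/\sqrt2$. This is possible because $D$ is bounded below by a positive multiple of $k_0=4|\lambda|/\pi$. For $t\ge t_1$, the field $h(\lambda,t)$ is negative and strictly decreasing. Integrating $P'$ and using the bound on $\partial_T\ln|\zeta|$ gives, for any $\delta>0$,
$$\frac{P(T)-P(T+\rho\delta)}{\rho\delta\,e^{\rho\delta}}\le4\lambda_j|\zeta(T)|\le e\,P(T).$$
By Eq. (12), $P(T+\rho\delta)/P(T)\to0$ at $T=\rho t$. Since $\delta$ is arbitrary, $\rho^{-1}\ln|\zeta(\rho t)|\to2h(\lambda,t)$. Equations (16) and (20) now yield
$$\int_{t_1}^{t_2}\mathrm{Re}\,g\,dt\to2\lambda\int_{t_1}^{t_2}\sqrt{a^2-\lambda^2}\,dt\ \ge\ a_1^2\,(t_2-t_1).$$
On the other hand, Eqs. (9) and (17) give $\int|g|^2dt\to\int a^4dt$. Expanding the square,
$$\limsup_{\rho\to\infty}\int_{t_1}^{t_2}|g-a_1^2|^2dt\le(a_2^4-a_1^4)(t_2-t_1). \tag{21}$$
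If $a_1=0$, we take $j=0$, and Eq. (21) follows from the limit of $\int|g|^2dt$ alone.

Divide a bounded range of $t$ into cells of length $\delta$, with one such index $j$ for each cell. The right sides of Eq. (21) add up to at most $\delta$. Letting $\delta\to0$ slowly as $\rho\to\infty$, we obtain $g\to a^2$ and $2\lambda_j^2\to a^2$ in $L^2$. In particular,
$$|\psi_x(0,z)|/\rho^2\to a(t)^2\quad\text{in }L^2_{\rm loc}(dt). \tag{22}$$

We also obtain the phase. Any sequence of values of $\rho$ has a subsequence along which, for almost every $t$, the window $\rho t+[-1,1]$ eventually lies in one cell, $2\lambda_j^2\to a(t)^2$, and $g(\rho t+T)\to a(t)^2$ in $L^2(-1,1)$. By Eq. (20), $\partial_T\arg\zeta\to a^2-1$ in that window. Since $q=-ig\zeta/|\zeta|$, it follows that, up to constant phases,
$$q(\rho t+T)\to a^2e^{i(a^2-1)T}. \tag{23}$$

It remains to pass from the node to its neighborhood. At any real point $(X,T)$, put $S=\sum\nu_j(s_j-\langle s_j\rangle)$. By Eq. (8),
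$$u(X+Y,T)=e^{i\sum\theta_j}\,\frac{\langle e^{YS}e^{i\sum s_j\theta_j}\rangle}{\langle e^{YS}\rangle}.$$
Since $\partial_X^2\ln Z\le1$, we have $\langle e^{YS}\rangle\le e^{Y^2/2}$ for real $Y$. The numerator and denominator are thus entire in $Y$ and bounded by $e^{|Y|^2/2}$, and the denominator equals 1 at $Y=0$. Hence $u$ is analytic and bounded in a strip around the real $X$ axis, with universal constants. Equation (2) then bounds all its $T$ derivatives as well.

The functions $u(X,\rho t+T)$ therefore have smooth subsequential limits, which solve Eq. (2) and are analytic in $X$. Each limit vanishes at $X=0$ and has the slope (23) there. These data determine all $X$ derivatives recursively, through $u_{XX}=2iu_T+2(|u|^2-1)u$. The solution $a\tanh(aX)\,e^{i(a^2-1)T}$ has the same data, so it is the limit up to a phase. We have proved that, for every $L$,
$$\min_\gamma\ \sup_{|x|\le L/\rho}\left|\frac{\psi(x,z)}\rho-e^{i\gamma}a(t)\tanh[\rho\,a(t)\,x]\right|\to0 \tag{24}$$
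in measure on bounded intervals of $t$.

In summary, the core of the shock is a black soliton of amplitude $\rho a$ and width $1/\rho a$. For the tanh input, $a$ is given at all distances beyond $z_c$ by Eq. (18).

***Role of the escort transition. —*** The value $\Theta(a)$ depends only on the eigenvalues with $|\lambda|\le a$. Start from the tanh spectrum and fix $a_0<1$. For $|\lambda|>a_0$, replace $D$ by the continuously matched multiple of $|\lambda|(1-|\lambda|)^{-\kappa}$, with $0\le\kappa<1$. The ratio $D/\lambda$ remains nondecreasing. The critical distance, the free energy (17) and the profile (24) are therefore unchanged for $t<\Theta(a_0)$. This range becomes arbitrarily long as $a_0\to1$.

The escort free energy does change. For boxes of size $\epsilon$ with probabilities $p_i$ and for $\beta>0$, the sum $\sum p_i^\beta$ is of order $\epsilon^{\beta-1}+\epsilon^{(1-\kappa)\beta}$, up to a logarithm where the exponents cross. The first term comes from the bulk and the second from the edges. Thus
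$$\mathcal X(\beta)=\min[\beta-1,(1-\kappa)\beta].$$
Its kink, at $\beta=1/\kappa$, can be placed anywhere in $(1,\infty)$, and it disappears for $\kappa=0$. Conversely, multiplying $D$ by a constant rescales $t_c$ and leaves $\mathcal X$ unchanged.

The kink found in Ref. [1] is therefore a property of the spectral edges. The shock is triggered by the dilute region near $\lambda=0$, whose contribution to the escort sum is negligible.

In conclusion, the shock of a dark soliton gas is a phase transition of its Gibbs free energy, driven by the propagation distance. For the tanh input it is of fourth order, and its order parameter is the amplitude of the central black soliton. Our closed forms concern the centre of the beam and inputs made only of solitons, and we give no rate of convergence. For general spectra, Eq. (13) marks the collapse of the central vacuum, and breaking may occur earlier elsewhere [4]. Equations (18) and (24) contain no adjustable parameter and could be tested in experiments like that of Ref. [3].

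---

[1] A. Fratalocchi, C. Conti, G. Ruocco and S. Trillo, Phys. Rev. Lett. **101**, 044101 (2008); arXiv:0808.0882.

[2] C. Beck and F. Schlögl, *Thermodynamics of Chaotic Systems* (Cambridge University Press, 1993).

[3] C. Conti, A. Fratalocchi, M. Peccianti, G. Ruocco and S. Trillo, Phys. Rev. Lett. **102**, 083902 (2009).

[4] A. Moro and S. Trillo, Phys. Rev. E **89**, 023202 (2014); arXiv:1401.7473.

[5] P. D. Lax and C. D. Levermore, Commun. Pure Appl. Math. **36**, 253 (1983).

[6] S. Jin, C. D. Levermore and D. W. McLaughlin, Commun. Pure Appl. Math. **52**, 613 (1999).

[7] A. Tovbis and F. Wang, arXiv:2503.01132.

[8] M. Bertola, D.-S. Wang, P. Yan and D. Zhu, arXiv:2605.18651.

[9] I. M. Loutsenko and V. P. Spiridonov, arXiv:cond-mat/9909308; SIGMA **3**, 059 (2007), arXiv:0704.3173.

[10] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973); L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987), Part I, Chap. II. For the tau-function form see also Refs. [6,8].

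[11] M. R. Douglas and V. A. Kazakov, Phys. Lett. B **319**, 219 (1993).

[12] V. S. Buyarov and E. A. Rakhmanov, Sb. Math. **190**, 791 (1999).

[13] A. L. Sakhnovich, arXiv:1403.8111.
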